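\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}
\setenumerate{label={\normalfont(\roman*)},wide}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\nint}[1]{\left\lfloor #1\right\rceil}
\newcommand{\fpa}[1]{\left\lVert #1\right\rVert}

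\begin{document}

\title[Extensions of Presburger arithmetic by convex sequences]{Decidability of extensions of Presburger arithmetic by convex sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how slowly a sequence of integers with strictly increasing gaps can grow if the extension of Presburger arithmetic by its set of values is decidable. The $n$-th term must eventually be at least $n^{c\log n}$ for some $c>0$, and for each $\e>0$ there is a decidable example whose $n$-th term is eventually at most $n^{\e\log n}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The first-order theory $\Th(\ZZ;<,+)$, known as Presburger arithmetic, is decidable. It remains so after adding a predicate for the powers of $2$, but not after adding a predicate for the squares. Locating the boundary between these two behaviours is the basic problem of the subject; see the survey \cite{Bes} and \cite[Problem 1]{KNO}.

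Most of the known decidable extensions come from two sources. Semenov \cite{Sem79,Sem83} dealt with regular sequences of at least exponential growth, such as $2^n$ and $n!$. Finite automata give decidability of B\"uchi arithmetic $\Th(\NN;+,V_k)$, where $V_k(n)$ is the largest power of $k$ dividing $n$ \cite{Buchi,BHMV}, and of extensions by Sturmian sequences with quadratic slope \cite{HTerry}.

In the other direction, the range of an integer polynomial of degree at least $2$ defines multiplication \cite{Buchi}. Konieczny \cite{Kon} proposed that sequences which merely resemble polynomials should also lead to undecidability. He proved this for the generalised polynomials $\nint{\beta n\nint{\alpha n}}$, where $\beta\neq0$ and $1,\alpha,\alpha^2$ are linearly independent over the rationals. He also asked about Hardy field sequences, and about the weaker structures in which only the range of a sequence is given. Brown and Konieczny \cite{BK} proved undecidability for rounded Hardy field functions which are superlinear and polynomially bounded, or sublinear and larger than a positive power of $x$. They asked how far their smoothness and equidistribution requirements can be relaxed, and what happens between polynomial and exponential growth. Karimov, Nieuwveld and Ouaknine \cite{KNO}, extending the method of Hieronymi and Schulz \cite{HS}, derived undecidability from randomness properties of linear recurrence sequences and of arithmetic functions.

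Each of these undecidability results rests on detailed algebraic, analytic or Diophantine information about the sequence.

\subsection{New results}
We show that such information can be replaced by convexity alone, and we find the exact range of growth in which this is possible. A sequence of integers $a_0<a_1<\dots$ is \emph{strictly convex} if the gaps $a_{n+1}-a_n$ are strictly increasing.

\begin{alphatheorem}\label{thm:A}
Let $(a_n)_{n\geq0}$ be a strictly convex sequence and let $A$ be its set of values. If the first-order theory of $(\ZZ;<,+,A)$ is decidable, then there exists $c>0$ such that
\[
a_n\geq n^{c\log n}\qquad\text{for all sufficiently large }n.
\]
\end{alphatheorem}

In particular, the range of every strictly convex sequence of polynomial growth gives an undecidable theory. For instance, one may take the partial sums of any set of positive integers which has at least $N^{\e}$ elements below $N$ for infinitely many $N$.

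In view of Semenov's examples, one might expect decidability to force exponential growth. This is not the case: the bound in Theorem \ref{thm:A} is optimal.

\begin{alphatheorem}\label{thm:B}
For each $\e>0$ there exists a strictly convex sequence $(a_n)_{n\geq0}$, with set of values $A$, such that the first-order theory of $(\ZZ;<,+,A)$ is decidable and
\[
a_n\leq n^{\e\log n}\qquad\text{for all sufficiently large }n.
\]
\end{alphatheorem}

Behind Theorem \ref{thm:A} lies a structural statement: in a decidable extension, convex functions are close to polygons with few sides. A function $F\colon\NN\to\RR$ is \emph{convex} if $\Delta F(n)=F(n+1)-F(n)$ is non-decreasing. For an interval $I=[a,b]$ of length $\abs I=b-a\geq1$, put
\begin{equation}\label{eq:VW}
V(I)=\Delta F(b-1)-\Delta F(a),\qquad W(I)=\abs I\,V(I).
\end{equation}
On $I$, the function $F$ differs from its chord by at most $W(I)$.

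\begin{alphatheorem}\label{thm:C}
Let $F\colon\NN\to\RR$ be convex and let $f\colon\NN\to\ZZ$ satisfy $\abs{f-F}\leq1$. If the first-order theory of $(\ZZ;<,+,f)$ is decidable, then there exists $C$ with the following property. For each $0<\eta\leq1/2$, each interval $I$ can be subdivided into at most
\[
\exp\big(C\sqrt{\log(1/\eta)}\big)
\]
intervals $J$ with $W(J)\leq\max(1,\eta W(I))$.
\end{alphatheorem}

For comparison, a long arc of a parabola needs about $\eta^{-1/2}$ pieces. This discrepancy has consequences well beyond the range of growth in Theorem \ref{thm:A}.

\begin{corollary}\label{cor:hardy}
Let $F$ be a Hardy field function with $\abs{F(x)}\leq e^{o(x)}$, and let $f\colon\NN\to\ZZ$ satisfy $\abs{f(n)-F(n)}\leq1$ for all large $n$.
\begin{enumerate}
\item If $F$ is not of the form $\alpha x+O(\log x)$ with $\alpha\in\RR$, then $\Th(\ZZ;<,+,f)$ is undecidable.
\item If $F(x)/x\to\infty$, then $\Th(\ZZ;<,+,f(\NN))$ is undecidable.
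\end{enumerate}
\end{corollary}

Part (i) contains both theorems of \cite{BK} and answers the question on intermediate growth asked there. Neither of the two restrictions on $F$ can be removed, since $2^n$ and $\floor{\log_2n}$ give decidable theories \cite{Sem83}. Part (ii) covers, for example, the sets $\{\floor{n^c}\}$ with $c>1$ and $\{\floor{n\log n}\}$. We record two further results on ranges. The second settles the example discussed in \cite[Section 1.4.4]{Kon}.

\begin{corollary}\label{cor:ranges}
The first-order theory of $(\ZZ;<,+,A)$ is undecidable if
\begin{enumerate}
\item $A$ is the set of values of the partition function; or
\item $A=\{\nint{\beta n\nint{\alpha n}}\mid n\in\ZZ\}$, where $\alpha$ is irrational and $\beta\neq0$.
\end{enumerate}
\end{corollary}

\subsection{Proof outline}
A convex function is almost affine near most points $x$, so the map $h\mapsto f(x+h)-f(x)$ approximates multiplication by the slope at $x$. Recovering multiplication from slopes is a familiar idea for smooth functions on the real line; see \cite{HW}. In our setting the set of slopes can be very sparse, and we obtain only a weak form of multiplication, as in \cite[Section 2]{Kon}. In Section \ref{sec:mult} we show that arbitrarily many well separated slopes suffice for undecidability, whatever their values. As in \cite{HTy,HS}, finite structures are encoded by means of Kronecker's theorem. We do not assume the independence that this requires, but manufacture it from the slopes themselves.

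It follows that in a decidable extension the slopes on any interval of length $\ell$ fall, apart from a small exceptional set, into boundedly many clusters. For strictly convex integer sequences these have relative width $\ell^{-c}$. Passing to the largest cluster shortens the interval by a constant factor and reduces the spread of the slopes by a factor $\ell^{c}$. This can be repeated about $\log\ell$ times, which explains the bound $\ell^{c\log\ell}$. The details are in Section \ref{sec:AC}.

The sequence in Theorem \ref{thm:B} is a series of Takagi type whose weights grow just fast enough to prevent carries between its terms. In Section \ref{sec:B} we show that linear relations between its values can be recognised by finite automata reading the indices. The corollaries are derived in Section \ref{sec:cor}.

\subsection{Future directions}

\subsubsection{Functions}
Theorem \ref{thm:B} concerns the set $A$ and not the map $n\mapsto a_n$. For maps, Theorem \ref{thm:A} still gives a lower bound, but we do not know if it is attained.

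\begin{question}
Is there a strictly convex $f\colon\NN\to\NN$ with $f(n)=e^{o(n)}$ such that $\Th(\ZZ;<,+,f)$ is decidable?
\end{question}

\subsubsection{Other sparse sets}
Convexity is one of several ways to express that a set has little additive structure. It would be interesting to know if Theorem \ref{thm:A} also holds for Sidon sets. Our arguments do not cover the range of an arbitrary generalised polynomial, whose values need not be even approximately monotone.

\subsection*{Notation}
We write $\NN=\{0,1,\dots\}$ and extend functions on $\NN$ by zero to $\ZZ$. Intervals $[a,b]$ consist of integers, and consecutive intervals of a subdivision share an endpoint. We put $\Delta_Lf(x)=f(x+L)-f(x)$ and $\Delta=\Delta_1$. For $x\in\RR$ we write $\nint x=\floor{x+1/2}$, and $\fpa x$ is the distance from $x$ to $\ZZ$. A set of reals is \emph{$\sigma$-separated} if any two of its elements differ by at least $\sigma$.

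\section{Multiplication by scalars}\label{sec:mult}

In this section and the next, $\cM$ is an extension of $(\ZZ;<,+)$ by finitely many relations and functions. A collection of objects is \emph{uniformly definable} if its members are defined in $\cM$ by the same formulas, with different integer parameters. The set of parameters which occur need not be definable.

A \emph{ruler} of length $H$ is a set of integers $r_0<r_1<\dots<r_H$ equipped with the relation $\{(r_i,r_j,r_k)\mid i+j=k\}$. To define a ruler means to define both the set and the relation. We identify a ruler with $[0,H]$. Linear inequalities between indices and congruences to a fixed modulus can then be expressed by first-order formulas. The interval $[0,H]\subseteq\ZZ$ is the simplest example.

\begin{proposition}\label{prop:scalars}
Let $B\geq1$ be an integer. Suppose that for infinitely many $D\in\NN$ one can uniformly define a ruler of length $H\geq1$, a finite set $X\subseteq\ZZ$, and a map $(x,h)\mapsto S_x(h)$ from $X\times[0,H]$ to $[0,H]$, for which there exist reals $1/2\leq\lambda_x\leq1$ such that:
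\begin{enumerate}[label={\normalfont($\mathsf S_{\arabic*}$)},wide]
\item\label{S1} $\abs{S_x(h)-\lambda_xh}\leq B$ for all $x\in X$ and $h\in[0,H]$;
\item\label{S2} the set $\{\lambda_x\mid x\in X\}$ has an $H^{-1/D}$-separated subset of size $D$.
\end{enumerate}
Then $\Th(\cM)$ is undecidable.
\end{proposition}

We will need to divide by scalars. For $U\colon[0,H]\to\ZZ$ and $y\in\ZZ$, let $U^{-1}(y)$ be the least $h\in[0,H]$ with $U(h)\geq y$, or $H$ if there is no such $h$.

\begin{lemma}\label{lem:inverse}
Let $\mu>0$ and suppose that $\abs{U(h)-\mu h}\leq E$ for all $h\in[0,H]$. If $0\leq z\leq H$ is real and $\abs{y-\mu z}\leq E$, then $\abs{U^{-1}(y)-z}\leq1+2E/\mu$.
\end{lemma}
\begin{proof}
Let $h=U^{-1}(y)$. Either $U(h)\geq y$ or $h=H$, and in both cases $h\geq z-2E/\mu$. Either $h=0$ or $U(h-1)<y$, and in both cases $h\leq z+1+2E/\mu$.
\end{proof}

We also use the following standard finite form of Kronecker's theorem.

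\begin{lemma}\label{lem:kronecker}
For each $d\geq1$ there exists $K\geq1$ with the following property. Let $H\geq1$ and $\omega\in\RR^d$, and suppose that $\fpa{k\cdot\omega}\geq K/H$ for all $k\in\ZZ^d$ with $0<\abs k_\infty\leq K$. Then each open cube of side $1/5$ in $\RR^d/\ZZ^d$ contains one of the points $c\omega$ with $c\in[1,H]$.
\end{lemma}
\begin{proof}
Summing a geometric series shows that the Fourier coefficients of the uniform measure on these points have modulus at most $1/(2K)$ for $0<\abs k_\infty\leq K$. Along a sequence of counterexamples with $K\to\infty$, these measures would therefore converge weakly to the Haar measure. On the other hand, a subsequence of them would vanish on a fixed non-empty open set.
\end{proof}

The next lemma supplies the required independence.

\begin{lemma}\label{lem:independent}
For all $m,K\geq1$ there exists $N$ with the following property. Let $0<\sigma\leq1$, let $\Lambda$ be a $\sigma$-separated set of at least $N$ reals between $1/2$ and $1$, and let $\xi_1,\dots,\xi_m\in\Lambda$ be distinct. Then there exist $y,z\in\Lambda$ such that the vector $\theta$ with coordinates
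\[
\theta_{ij}=\frac1{(y+\xi_i)(z+\xi_j)}\qquad(1\leq i,j\leq m)
\]
satisfies $\fpa{k\cdot\theta}\geq\tau:=\sigma^{4m}/(16^m(m+1)^2)$ for all $k\in\ZZ^{m^2}$ with $0<\abs k_\infty\leq K$.
\end{lemma}
\begin{proof}
Suppose otherwise. Colour each $(y,z)\in\Lambda^2$ by a pair $(k,k_0)$ with $0<\abs k_\infty\leq K$, $k_0\in\ZZ$ and $\abs{k\cdot\theta-k_0}<\tau$. Since $\abs{k_0}\leq m^2K+1$, the number of colours is bounded in terms of $m$ and $K$. If $N$ is large, the bipartite Ramsey theorem gives sets $Y,Z\subseteq\Lambda$ of size $m+1$ such that $Y\times Z$ has a single colour $(k,k_0)$. Consider the polynomial
\[
P(y,z)=\Big(\sum_{i,j}\frac{k_{ij}}{(y+\xi_i)(z+\xi_j)}-k_0\Big)\prod_{i=1}^m(y+\xi_i)(z+\xi_i).
\]
It has degree at most $m$ in each variable, and $\abs P<4^m\tau$ on $Y\times Z$. At each point $-\xi_i$, the Lagrange basis polynomials of $Y$ and of $Z$ have modulus at most $(2/\sigma)^m$. Hence for all $i,j$ we have
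\[
\abs{P(-\xi_i,-\xi_j)}<(m+1)^2(2/\sigma)^{2m}4^m\tau=\sigma^{2m}.
\]
However, if $k_{ij}\neq0$ then
\[
\abs{P(-\xi_i,-\xi_j)}=\abs{k_{ij}}\prod_{i'\neq i}\abs{\xi_{i'}-\xi_i}\prod_{j'\neq j}\abs{\xi_{j'}-\xi_j}\geq\sigma^{2m},
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scalars}]
We show that all finite structures with one binary relation are, up to isomorphism, uniformly definable. Fix $m$ and a relation $\mathcal E\subseteq[1,m]^2$. Take $K$ from Lemma \ref{lem:kronecker} with $d=m^2$, and let $D$ be large in terms of $m$ and $B$. By \ref{S2} we have $(D-1)H^{-1/D}\leq1/2$, so $H\geq D^D$.

We first pass to a definable set of separated slopes. Put $h_0=\ceil{(2B+1)H^{1/D}}\leq H$ and $\sigma=1/h_0$. By \ref{S1} and \ref{S2}, the map $x\mapsto S_x(h_0)$ takes at least $D$ values. At least $D/(2B+1)$ of them lie in one residue class modulo $2B+1$. For each value in this class choose the least $x$ at which it is attained, and let $X'$ be the resulting set. It is uniformly definable, and by \ref{S1} the slopes $\lambda_x$ with $x\in X'$ are distinct and $\sigma$-separated.

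Let $x_1,\dots,x_m$ be the first $m$ elements of $X'$. They form a set which is definable with the additional parameter $x_m$. Apply Lemma \ref{lem:independent} to $\Lambda=\{\lambda_x\mid x\in X'\}$ and $\xi_i=\lambda_{x_i}$. We obtain $y=\lambda_t$ and $z=\lambda_{t'}$ with $t,t'\in X'$, and the corresponding vector $\theta$. For $c\in[0,H]$ and $x,x'\in X'$ define
\[
\Phi_c(x,x')=(S_{t'}+S_{x'})^{-1}\big((S_t+S_x)^{-1}(c)\big).
\]
The two maps being inverted have slopes between $1$ and $2$, with errors at most $2B$. Applying Lemma \ref{lem:inverse} twice, we get
\begin{equation}\label{eq:Phi}
\abs{\Phi_c(x_i,x_j)-c\theta_{ij}}\leq q/10,\qquad\text{where }q=20(1+4B).
\end{equation}

For $D\geq16m$ we have $\sigma^{4m}\geq(2B+2)^{-4m}H^{-1/4}$. As $H$ is large, it follows that
\[
\fpa{k\cdot\theta/q}\geq\fpa{k\cdot\theta}/q\geq\tau/q\geq K/H\qquad(0<\abs k_\infty\leq K).
\]
By Lemma \ref{lem:kronecker} there exists $c\in[1,H]$ such that the fractional part of $c\theta_{ij}/q$ lies in $(0.15,0.35)$ when $(i,j)\in\mathcal E$, and in $(0.65,0.85)$ otherwise. By \eqref{eq:Phi},
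\[
(i,j)\in\mathcal E\quad\Longleftrightarrow\quad\big(\Phi_c(x_i,x_j)\bmod q\big)<q/2.
\]
Since $q$ depends only on $B$, the formulas defining the domain $\{x_1,\dots,x_m\}$ and this relation are independent of $m$ and $\mathcal E$.

A set of integers is finite if and only if it is bounded. Thus, given a sentence $\varphi$ about one binary relation, we can compute a sentence of $\cM$ which says that for some parameters these formulas define a non-empty finite model of $\varphi$. It is true if and only if $\varphi$ has a finite model. The latter property is undecidable by Trakhtenbrot's theorem \cite{Tra}.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:C}}\label{sec:AC}

\subsection{Setup}
Throughout this section we assume that $\Th(\cM)$ is decidable. By a \emph{convex family} we mean a uniformly definable collection $\cF$ of rulers $[0,\ell]$ and maps $f\colon[0,\ell]\to\ZZ$, each accompanied by a convex function $F\colon[0,\ell]\to\RR$ with $\abs{f-F}\leq1$. We do not require $F$ to be definable in any sense. For subintervals $I$ of $[0,\ell]$ we use the notation \eqref{eq:VW}, and we put
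\[
R(I)=\min\big(\abs I,W(I)\big).
\]
Theorem \ref{thm:C} is the special case of the following result in which the rulers are intervals of integers.

\begin{proposition}\label{prop:polygon}
For each convex family $\cF$ there exists $C$ such that, for each member of $\cF$ and each $0<\eta\leq1/2$, each interval $I$ can be subdivided into at most $\exp(C\sqrt{\log(1/\eta)})$ intervals $J$ with $W(J)\leq\max(1,\eta W(I))$.
\end{proposition}

Fix $\cF$. Adding to it the restrictions of its members to subintervals, with shifted indices, we may always assume that the interval under consideration is $I=[0,\ell]$.

\subsection{Differentiation}
Suppose that $R(I)\geq2^8$. Write $V=V(I)>0$ and put
\[
\kappa=R(I)^{1/8}\geq2,\qquad u=\max(1,1/V),\qquad v=\max(1,V/\kappa),\qquad L=\floor{u\kappa^3}.
\]
Considering the cases $V\geq1$ and $V<1$ separately, we see that
\begin{equation}\label{eq:sizes}
\ell=u\kappa^8,\qquad uV\geq1,\qquad v\geq uV/\kappa,\qquad u\kappa^3/2\leq L\leq\ell/\kappa.
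\end{equation}
Call a point $x\in[0,\ell-2L]$ \emph{good} if $\Delta_L^2f(x)\leq v+4$, and \emph{bad} otherwise. The set of good points is uniformly definable, with parameters $L$ and $\floor v$. Put
\[
T_x(h)=f(x+h)-f(x),\qquad\mu_x=\frac{F(x+2L)-F(x)}{2L}.
\]
The slopes $\mu_x$ are non-decreasing in $x$, and any two of them differ by at most $V$.

\begin{lemma}\label{lem:good}
There are at most $\ell/\kappa$ bad points. If $x$ is good, then $\abs{T_x(h)-\mu_xh}\leq11v$ for all $h\in[0,2L]$.
\end{lemma}
\begin{proof}
We have $\Delta_L^2F(x)=\sum_{0\leq i,j<L}\Delta^2F(x+i+j)$. The second differences of $F$ on $I$ are non-negative and sum to $V$, so $\sum_x\Delta^2_LF(x)\leq L^2V$. At a bad point $\Delta_L^2F(x)>v$. By \eqref{eq:sizes}, the number of bad points is at most $L^2V/v\leq u\kappa^7=\ell/\kappa$.

At a good point $\Delta_L^2F(x)\leq v+8\leq9v$. The difference between the chord of $F$ over $[x,x+2L]$ and $F$ itself is concave and vanishes at the endpoints. Hence it is at most twice its value at the midpoint, which is $\Delta_L^2F(x)/2$. Replacing $F$ with $f$ adds an error of at most $2\leq2v$.
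\end{proof}

The next lemma is the only step of this section which uses decidability directly.

\begin{lemma}\label{lem:clusters}
There exists $D\geq2$, depending only on $\cF$, such that whenever $R(I)\geq2^8$, the set $\{\mu_x\mid x\text{ good}\}$ has no $2V\kappa^{-1/D}$-separated subset of size $D$.
\end{lemma}
\begin{proof}
Suppose that for each $D\geq2$ there is a counterexample. We will verify the assumptions of Proposition \ref{prop:scalars}. Let $X$ be the set of good points, with least element $x_0$ and largest element $x_1$, and put $\nu=\mu_{x_1}-\mu_{x_0}$. Then $2V/\kappa\leq\nu\leq V$, and in particular $v\leq\max(1,\nu)$. For $x\in X$ let
\[
U_x=T_x+T_{x_1}-2T_{x_0},\qquad\lambda_x=\frac{\nu+\mu_x-\mu_{x_0}}{2\nu},
\]
where $U_x$ is regarded as a map on $[0,L]$. We have $1/2\leq\lambda_x\leq1$, and $D$ of the numbers $\lambda_x$ are $\kappa^{-1/D}$-separated. By Lemma \ref{lem:good},
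\[
\abs{U_x(h)-2\nu\lambda_xh}\leq44v\qquad(h\in[0,L]).
\]
Write $U=U_{x_1}$ and note that $\lambda_{x_1}=1$.

If $\nu\geq1$, take $H=L$ and $S_x=U^{-1}\circ U_x$, acting on the initial segment $[0,L]$ of the given ruler. Since $v\leq\nu$, Lemma \ref{lem:inverse} gives $\abs{S_x(h)-\lambda_xh}\leq45$. Moreover, $H\geq\kappa^3/2\geq\kappa$.

If $\nu<1$, then $v=1$, and we work with values instead of indices. Take $H=\floor{\nu L}$ and use the ruler $[0,H]\subseteq\ZZ$. For $y\in[0,H]$, Lemma \ref{lem:inverse} gives $\abs{U^{-1}(y)-y/(2\nu)}\leq1+44/\nu$, and hence
\[
\abs{U_x(U^{-1}(y))-\lambda_xy}\leq2\nu(1+44/\nu)+44\leq134.
\]
Let $S_x(y)$ be the point of $[0,H]$ nearest to $U_x(U^{-1}(y))$; it satisfies the same estimate. By \eqref{eq:sizes} we have $\nu L\geq uV\kappa^2\geq\kappa^2$, so again $H\geq\kappa$.

In both cases \ref{S1} holds with $B=134$, and \ref{S2} holds because $H\geq\kappa$. One of the two cases occurs for infinitely many $D$, and within it the definitions are uniform. Proposition \ref{prop:scalars} now contradicts the decidability of $\Th(\cM)$.
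\end{proof}

\subsection{Subdivision}
We next turn the clustering of slopes into a subdivision with a bounded number of pieces.

\begin{lemma}\label{lem:split}
There exists $C_0\geq2$, depending only on $\cF$, such that each interval $I$ with $R(I)\geq C_0$ can be subdivided into at most $C_0$ intervals $J$ with
\[
W(J)\leq R(I)^{-1/C_0}\,W(I).
\]
\end{lemma}
\begin{proof}
Take $D$ from Lemma \ref{lem:clusters}, and put $C_0=(4D)^{16D}$ and $\delta=2V\kappa^{-1/D}$. Go through the good points in increasing order, starting a new group whenever $\mu_x$ exceeds the first slope of the current group by at least $\delta$. This produces fewer than $D$ groups.

Consider a group with first point $x$ and last point $x'$. If $x'>x+2L$, call $J=[x+2L,x']$ its \emph{core}. By convexity, $\Delta F(x+2L)\geq\mu_x$ and $\Delta F(x'-1)\leq\mu_{x'}$. Thus $V(J)<\delta$ and $W(J)\leq2\kappa^{-1/D}W(I)$.

The cores are disjoint, and removing them from $I$ leaves at most $D$ intervals. If a unit step $[n,n+1]$ lies in no core, then $n>\ell-2L$, or $n$ is bad, or $n$ belongs to a group as above and satisfies $n<x+2L$ or $n=x'$. By Lemma \ref{lem:good} and \eqref{eq:sizes}, the number of such steps is at most
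\[
2L+\ell/\kappa+(D-1)(2L+1)\leq4D\ell/\kappa.
\]
Hence each remaining interval $J$ has $W(J)\leq4D\kappa^{-1}W(I)$. Altogether we have at most $2D$ intervals, each of which satisfies
\[
W(J)\leq4D\,R(I)^{-1/(8D)}W(I)\leq R(I)^{-1/(16D)}W(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:polygon}]
Put $s=\sqrt{\log(1/\eta)}$, $Q=C_0e^s$ and $t=\ceil{C_0s}$. Starting from $I$, perform $t$ rounds, in each of which Lemma \ref{lem:split} is applied to every current interval $J$ with $R(J)\geq Q$. We end with at most $C_0^t$ intervals. Each of them either has $R(J)<Q$, or results from $t$ successive subdivisions, in which case
\[
W(J)\leq Q^{-t/C_0}W(I)\leq e^{-s^2}W(I)=\eta W(I).
\]

It remains to deal with the intervals with $R(J)<Q$. If $\abs J<Q$, cut $J$ into unit intervals, on which $W$ vanishes. Otherwise $W(J)<Q\leq\abs J$. We then cut $J$ into at most $2Q+1$ intervals of length at most $\abs J/Q$, on each of which $W\leq1$. The total number of pieces is at most $(2Q+1)C_0^t$. Since $s\geq\sqrt{\log2}$, this is at most $e^{Cs}$ for a constant $C$ depending only on $C_0$.
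\end{proof}

\subsection{Ranges}
When only the set of values of a sequence is given, its indices are not directly available. They can be recovered on stretches where the gaps are almost equal. Let $A\subseteq\ZZ$ be definable in $\cM$. A \emph{flat run} consists of consecutive elements $r_0<\dots<r_\ell$ of $A$ and a convex function $F\colon[0,\ell]\to\RR$ such that $\abs{r_i-F(i)}\leq1$ for all $i$ and
\begin{equation}\label{eq:flat}
\Delta F(0)>4W([0,\ell])+8.
\end{equation}

\begin{lemma}\label{lem:flat}
The flat runs of $A$, with the maps $f(i)=r_i$, form a convex family.
\end{lemma}
\begin{proof}
Write $g=\Delta F(0)$ and $W=W([0,\ell])$. We have $0\leq F(i)-F(0)-ig\leq W$ for all $i$. Hence $r_i+r_j-r_k-r_0$ differs from $(i+j-k)g$ by at most $2W+4<g/2$. It follows that
\[
i+j=k\quad\Longleftrightarrow\quad2\abs{r_i+r_j-r_k-r_0}<\ceil g.
\]
Thus $A\cap[r_0,r_\ell]$ is a uniformly definable ruler, and $f$ is its inclusion into $\ZZ$.
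\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
After a translation we may assume that $a_0=0$. Write $g_i=a_{i+1}-a_i$. Let $n$ be large and put $\ell=\floor{n^{1/4}}$. We may assume that $\log a_n\leq n^{1/4}$, since otherwise there is nothing to prove.

Consider the $\floor{n/\ell}$ intervals $[b,b+\ell]\subseteq[0,n]$ with $\ell\mid b$. The product of the corresponding ratios $g_{b+\ell-1}/g_b$ is at most $g_{n-1}/g_0\leq a_n$. Therefore one of these intervals, say $I$, satisfies
\[
g_{b+\ell-1}/g_b\leq\exp\big(O(n^{-1/2})\big)\leq1+\frac1{5\ell}.
\]
For the function $F(i)=a_i$, this gives $W(I)\leq g_b/5\leq a_n$. On the other hand, the gaps are strictly increasing integers, so
\begin{equation}\label{eq:strict}
W(J)\geq\abs J(\abs J-1)
\end{equation}
for each interval $J$. In particular $W(I)>8$, so $a_b,\dots,a_{b+\ell}$ is a flat run.

Apply Proposition \ref{prop:polygon} to the family of flat runs of $A$, with $\eta=1/W(I)$. The resulting pieces have $W(J)\leq1$, so by \eqref{eq:strict} they all have length $1$. Consequently,
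\[
\floor{n^{1/4}}=\ell\leq\exp\big(C\sqrt{\log W(I)}\big)\leq\exp\big(C\sqrt{\log a_n}\big),
\]
where $C$ depends only on $A$. Hence $\log a_n\geq c(\log n)^2$ for a constant $c>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Setup}
Fix an integer $k\geq2$ with $1/(2\log k)<\e$, and write $n=\sum_{j\geq0}d_j(n)k^j$ for the base-$k$ expansion of $n\in\NN$. Define weights by $L_0=1$ and $L_{j+1}=4(j+1)k^{j+2}L_j$, so that
\[
L_j=4^j\,j!\,k^{j(j+3)/2}.
\]
Put
\[
c_j(n)=\begin{cases}2d_j(n)&\text{if }n<k^{j+1},\\2d_j(n)-(k-1)&\text{if }n\geq k^{j+1},\end{cases}
\qquad s_j(n)=\sum_{t=0}^{n-1}c_j(t),
\]
and finally
\[
b_n=\sum_{j\geq0}s_j(n)L_j.
\]
The last sum is finite, because $c_j(n)=s_j(n)=0$ for $n<k^j$. We will show that $a_n=b_{n+1}$ has the required properties, and we let $A=\{b_n\mid n\geq1\}$.

We use the B\"uchi--Bruy\`ere theorem \cite{Buchi,BHMV}: the relations definable in $(\NN;+,V_k)$ are exactly those recognised by finite automata reading base-$k$ expansions, and the theory of this structure is decidable.

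\begin{lemma}\label{lem:rows}
We have $0\leq s_j(n)\leq2k^{j+2}$, and the map $(n,k^j)\mapsto s_j(n)$ is definable in $(\NN;+,V_k)$.
\end{lemma}
\begin{proof}
Write $p=k^j$, $d=d_j(n)$ and $r=n\bmod p$. The sum of $c_j$ over $[0,kp-1]$ is $k(k-1)p$, and its sum over each later block of $kp$ consecutive integers is zero. Hence
\[
s_j(n)=d(d-1)p+2dr+\begin{cases}0&\text{if }n<kp,\\(k-1)(kp-dp-r)&\text{if }n\geq kp.\end{cases}
\]
Both $d(d-1)p+2dr$ and the last term lie between $0$ and $k(k-1)p$. The digit $d$ and the remainder $r$ are definable functions of $(n,p)$. Since $d$ takes only $k$ values, the formula involves only multiplication by constants.
\end{proof}

\begin{lemma}\label{lem:growth}
The sequence $(b_n)_{n\geq1}$ is strictly convex, and
\[
\log b_n\leq(1+o(1))\frac{(\log n)^2}{2\log k}.
\]
\end{lemma}
\begin{proof}
The gaps are $g_n=b_{n+1}-b_n=\sum_jc_j(n)L_j$, and $g_0=0$. Let $j$ be the highest position at which the expansions of $n$ and $n+1$ differ. On passing from $n$ to $n+1$, the coefficients $c_i$ with $i>j$ do not change, $c_j$ increases by $2$, and each $c_i$ with $i<j$ changes by at most $3k$. For $j\geq1$ we have $3k\sum_{i<j}L_i\leq6kL_{j-1}<2L_j$. Thus $g_{n+1}>g_n$ in all cases.

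If $k^{m-1}\leq n<k^m$, then Lemma \ref{lem:rows} gives $b_n\leq\sum_{j<m}2k^{j+2}L_j\leq L_m$. Since $\log L_m=\frac12m^2\log k+O_k(m\log(m+1))$, the growth estimate follows.
\end{proof}

By the choice of $k$, it only remains to prove decidability.

\subsection{Quantifiers}
Call a formula \emph{restricted} if it is built from linear inequalities and linear congruences with integer coefficients, using Boolean connectives and quantifiers ranging over $A$. The next lemma uses no property of $A$. Reductions of this kind are well known (see \cite{BL,Schulz,Schreiber} for related results). We include a proof, following Cooper's method \cite{Cooper}, because we need the reduction to be effective.

\begin{lemma}\label{lem:restricted}
Given a formula of $(\ZZ;<,+,A)$, one can compute an equivalent restricted formula.
\end{lemma}
\begin{proof}
The condition $x\in A$ is equivalent to $(\exists\,a\in A)\ x=a$. By induction, and after a change of sign, it suffices to treat $(\exists\,y\geq0)\ \varphi(y,\vec z)$ with $\varphi$ restricted. Multiply the atomic formulas, including the moduli of congruences, by positive integers so that the coefficient of $y$ is always $0$ or $\pm N$ for a single $N\geq1$. Replace $Ny$ with $y$ and add the condition $N\mid y$. Each inequality involving $y$ now has the form $y\geq t(\vec z,\vec a)$ or the negation of this form, where $t$ is an integer linear expression and $\vec a$ lists the bound variables.

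Let $q\geq1$ be a common multiple of the moduli. Suppose that $y$ is the least non-negative solution of $\varphi(y,\vec z)$. If $y\geq q$, then $\varphi(y-q,\vec z)$ is false. Hence, for some assignment of elements of $A$ to $\vec a$, some atomic formula has different truth values at $y$ and at $y-q$. It cannot be a congruence, so $t(\vec z,\vec a)\leq y<t(\vec z,\vec a)+q$ for one of the expressions $t$. Therefore a solution exists if and only if one of the finitely many restricted formulas
\[
\varphi(i,\vec z),\qquad(\exists\,\vec a'\in A)\ \big(t(\vec z,\vec a')+i\geq0\big)\wedge\varphi\big(t(\vec z,\vec a')+i,\vec z\big)
\]
holds, where $0\leq i<q$ and $\vec a'$ is a tuple of new variables.
\end{proof}

\subsection{Linear relations}
The weights were chosen so that carries between the terms of $b_n$ affect only boundedly many positions in any fixed linear combination.

\begin{lemma}\label{lem:linear}
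Given $w_0,\dots,w_m\in\ZZ$ and $q\geq1$, put $Z=w_0+\sum_{i=1}^mw_ib_{n_i}$. One can compute formulas of $(\NN;+,V_k)$, in the variables $n_1,\dots,n_m$, which express $Z\geq0$ and $q\mid Z$.
\end{lemma}
\begin{proof}
Put $B=\sum_{i=0}^m\abs{w_i}$ and $\rho_j=\sum_{i=1}^mw_is_j(n_i)$, so that $Z=w_0+\sum_j\rho_jL_j$. By Lemma \ref{lem:rows}, linear conditions on $\rho_j$ can be expressed in terms of $n_1,\dots,n_m$ and $k^j$. Since $q\mid L_j$ for $j\geq q$, the condition $q\mid Z$ is a congruence with constant coefficients in $\rho_0,\dots,\rho_{q-1}$.

For $j\geq1$ the numbers $L_j/j$ are at least $1$, and each is at least twice the previous one. Hence for $J>2B$ we have
\[
\abs{w_0}+\sum_{j<J}\abs{\rho_j}L_j\leq B+B\sum_{j=1}^{J}\frac{L_j}{2j}\leq\frac{2BL_J}{J}<L_J.
\]
Thus, if $\rho_J\neq0$ for some $J>2B$, then $Z$ has the sign of $\rho_J$ for the largest such $J$. This can be expressed by quantifying over powers of $k$. Otherwise $Z=w_0+\sum_{j\leq2B}\rho_jL_j$, which is a fixed linear combination of definable quantities.
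\end{proof}

Given a sentence of $(\ZZ;<,+,A)$, we first make it restricted using Lemma \ref{lem:restricted}. We then replace each quantifier over $b_n\in A$ with a quantifier over its index $n\geq1$, and translate the atomic formulas using Lemma \ref{lem:linear}. The result is a sentence of $(\NN;+,V_k)$ with the same truth value, which can be decided. Together with Lemma \ref{lem:growth}, this proves Theorem \ref{thm:B}.

\section{Proof of the corollaries}\label{sec:cor}

\subsection{Uniform curvature}
We begin with the form of Proposition \ref{prop:polygon} which is convenient for smooth sequences.

\begin{lemma}\label{lem:curvature}
Suppose that $\cM$ has a convex family with the following property. For each $K$ there are a member $f\colon[0,\ell]\to\ZZ$ and a real $\gamma>0$ such that $\gamma\leq\Delta^2F\leq2\gamma$ on $[0,\ell-2]$ and $\min(\ell,\gamma\ell^2)\geq K$. Then $\Th(\cM)$ is undecidable.
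\end{lemma}
\begin{proof}
Fix $\eta$, take $K$ large in terms of $\eta$, and let $I=[0,\ell]$. An interval $J\subseteq I$ with $W(J)\leq\max(1,\eta W(I))$ satisfies $\gamma(\abs J-1)^2\leq\max(1,2\eta\gamma\ell^2)$. Hence
\[
\abs J\leq1+\gamma^{-1/2}+\sqrt{2\eta}\,\ell\leq2\sqrt\eta\,\ell.
\]
A subdivision of $I$ into such intervals has at least $1/(2\sqrt\eta)$ pieces. For small $\eta$ this is incompatible with the conclusion of Proposition \ref{prop:polygon}.
\end{proof}

\subsection{Hardy field functions}
A Hardy field is a field of germs of real functions at $+\infty$ which is closed under differentiation. Each of its elements eventually has constant sign and has a limit in $\RR\cup\{\pm\infty\}$, and we may assume that the field contains the function $x$; see \cite{Bos}.

\begin{proof}[Proof of Corollary \ref{cor:hardy}]
(i) Put $G=F''$. If $x^2G(x)$ were bounded, then integrating twice would give $F(x)=\alpha x+O(\log x)$. Changing the signs of $F$ and $f$ if necessary, we may therefore assume that $x^2G(x)\to+\infty$.

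Let $u=\max(1,G^{-1/2})$. We claim that $u'\to0$ and $uG'/G\to0$. Suppose first that $G\geq1$ eventually, so that $u=1$. The limit of $G'/G$ is not negative, because $G\geq1$, and it is not positive, because $F$ grows subexponentially. Otherwise $u=G^{-1/2}$ eventually. Then $u'$ has constant sign and $(u')^2=(G')^2/(4G^3)$ has a limit. As $1\leq u=o(x)$, this limit is $0$, and $uG'/G=-2u'\to0$. This proves the claim.

Fix $K\geq2$, let $x$ be a large integer and put $\ell=\ceil{Ku(x)}$. By the claim, $u(y)/u(x)\to1$ and $G(y)/G(x)\to1$ as $x\to\infty$, uniformly for real $x\leq y\leq x+\ell$. Hence the second differences of $F$ on $I=[x,x+\ell]$ lie between $\gamma$ and $2\gamma$, where $\gamma=\frac34G(x)$. Moreover, $\ell\geq K$ and $\gamma\ell^2\geq\frac34K^2\geq K$. Lemma \ref{lem:curvature} applies to the restrictions of $f$ to these intervals.

(ii) Now $F'\to\infty$, so $G$ is eventually positive and the above applies without a change of sign. Subexponential growth forces $G/F'\to0$. For fixed $K$ we thus have
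\[
W(I)\leq2\gamma\ell^2=O\big(K^2\max(1,G(x))\big)=o(F'(x)),
\]
while $\Delta F(x)\geq F'(x)$. For large $x$ the values $f(x),\dots,f(x+\ell)$ are consecutive elements of $f(\NN)$, and they form a flat run. It remains to apply Lemmas \ref{lem:flat} and \ref{lem:curvature}.
\end{proof}

\subsection{Further ranges}

\begin{proof}[Proof of Corollary \ref{cor:ranges}]
(i) The Hardy--Ramanujan expansion \cite{HR} gives, for some $c>0$,
\[
p(n)=\big(1+O(e^{-c\sqrt n})\big)\frac1{2\pi\sqrt2}\,\frac{d}{dn}\frac{\exp\big(\pi\sqrt{2(n-1/24)/3}\big)}{\sqrt{n-1/24}}.
\]
Taking differences, we obtain $\Delta p(n)\sim\pi p(n)/\sqrt{6n}$ and $\Delta^2p(n)\sim\pi^2p(n)/(6n)$. For fixed $\ell$ and large $n$, the values $p(n),\dots,p(n+\ell)$ therefore form a flat run whose second differences are positive integers within a factor $2$ of each other. Lemmas \ref{lem:flat} and \ref{lem:curvature} apply.

(ii) This sequence is not convex, so we use Proposition \ref{prop:scalars} directly. Since $\alpha$ is irrational, $\nint{-\alpha n}=-\nint{\alpha n}$. Replacing $A$ with $-A$ if necessary, we may assume that $\alpha,\beta>0$ and $A=\{a_n\mid n\geq0\}$ with $a_n=\beta n\nint{\alpha n}+O(1)$. Then
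\[
a_{n+1}-a_n=\beta(\alpha+e_n)n+O(1),\qquad e_n=\nint{\alpha(n+1)}-\nint{\alpha n}\in\{\floor\alpha,\floor\alpha+1\}.
\]
So there is $n_0$ such that $a_{n+1}$ is the successor of $a_n$ in $A$ for all $n\geq n_0$. There is also $w$ such that any $w$ consecutive terms $e_n$ include $\floor\alpha$. The least of the $w$ gaps following $a_n$ is thus a definable function $g(a_n)=cn+O(1)$, where $c=\beta(\alpha+\floor\alpha)>0$.

For $y\in\NN$ let $f(y)$ be the least $a\in A$ with $a\geq a_{n_0}$ and $g(a)\geq y$. Its index is $y/c+O(1)$, so $f(y)=\gamma y^2+O(y+1)$ with $\gamma=\alpha\beta/c^2$. For $H/2\leq x\leq H$ and $h\in[0,H]$ we get
\[
U_x(h):=f(x+h)-f(x)-f(h)=2\gamma xh+O(H).
\]
By Lemma \ref{lem:inverse}, the maps $S_x=U_H^{-1}\circ U_x$ satisfy $S_x(h)=(x/H)h+O(1)$, uniformly in $H$. This is \ref{S1} with $\lambda_x=x/H$. For each $D$, condition \ref{S2} holds once $H$ is large enough.
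\end{proof}

\end{document}
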